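\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumerate,esint}

\newcommand{\R}{{\mathbb R}}
\newcommand{\B}{{\mathbb B}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\norm}[1]{\left\|#1\right\|}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Triebel-Lizorkin regularity of quasiconformal maps in space: boundary regularity, composition operator and inverse function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that in dimension $d\geq3$ the logarithm of the Jacobian of a quasiconformal map on a bounded uniform domain inherits the $F^s_{p,q}$ regularity of the distortion tensor, with no loss and up to the boundary. The distortion may be large and discontinuous, the boundary may be fractal, and the only condition on the image is that it be bounded when $sp\geq d$. We deduce global regularity for the map itself, as well as composition and inverse function theorems in critical spaces of smoothness above one for maps which need not be bi-Lipschitz.
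\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^d$ be a bounded uniform domain and let $f:\Omega\to\R^d$ be $K$-quasiconformal, that is, a sense-preserving homeomorphism onto its image, of class $W^{1,d}_{\rm loc}$, with $|Df|^d\leq KJ_f$ almost everywhere. We write
$$Df=J_f^{1/d}\,U_f,\qquad G_f:=U_f^TU_f .$$
The \emph{distortion tensor} $G_f$ is the coefficient of the Beltrami system $Df^TDf=J_f^{2/d}G_f$. It records the shape of the infinitesimal ellipsoids of $f$, but neither their size nor the rotation. We ask how much smoothness $f$ inherits from $G_f$, measured in the space $F^s_{p,q}(\Omega)$ of restrictions to $\Omega$ of functions in $F^s_{p,q}(\R^d)$.

For $d\geq3$ the size and the rotation turn out to be as smooth as the shape, in the whole of $\Omega$. We call $(s,p,q)$ \emph{admissible} if
$$s>0,\qquad \tfrac d{d+s}<p<\infty,\qquad \tfrac d{d+s}<q\leq\infty .$$
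This covers all $1\leq p<\infty$ and $1\leq q\leq\infty$, and integer values of $s$ are allowed.

\begin{theorem}\label{theoMain}
Let $d\geq3$, let $(s,p,q)$ be admissible, let $\Omega\subset\R^d$ be a bounded uniform domain and let $f:\Omega\to\R^d$ be $K$-quasiconformal. If $sp\geq d$, assume also that $f$ is bounded. Then
$$G_f\in F^s_{p,q}(\Omega)\quad\Longleftrightarrow\quad \log J_f\in F^s_{p,q}(\Omega)\ \mbox{ and }\ U_f\in F^s_{p,q}(\Omega).$$
If $sp<d$, there is a constant $C$ depending only on $d,K,s,p,q$ and $\Omega$ such that
$$\inf_{c\in\R}\norm{\log J_f-c}_{F^s_{p,q}(\Omega)}+\norm{U_f}_{F^s_{p,q}(\Omega)}\leq C\norm{G_f}_{F^s_{p,q}(\Omega)}.$$
\end{theorem}

The statement is false in the plane. For small $c>0$, the equation $\log f'=c\sum_jz^{2^j}$ defines a bounded conformal map of the disk, and $\nabla\log J_f$ is not even integrable. Boundedness is needed when $sp\geq d$, as shown by a M\"obius transformation with its pole on $\partial\Omega$. The logarithm is needed as well. If $sp<d$ and $0<\alpha<1$, then $f(x)=x|x|^{\alpha-1}$ has $G_f\in F^s_{p,q}$ in the unit ball, while $Df\notin F^s_{p,q}$ for $s+1-\alpha>d/p$. For the map itself we obtain the following.

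\begin{theorem}\label{theoMap}
In the setting of Theorem \ref{theoMain}, assume that $G_f\in F^s_{p,q}(\Omega)$.
\begin{enumerate}[(a)]
\item If $sp>d$, then $f\in F^{s+1}_{p,q}(\Omega)$, and $f$ extends to a $C^1$ local diffeomorphism of a neighborhood of $\overline\Omega$.
\item If $sp=d$, then $f\in F^{s+1}_{r,q}(\Omega)$ for $\frac d{s+1}\leq r<p$.
\item If $sp<d$ and $Df\in L^{p_0}(\Omega)$ with $d\leq p_0\leq\infty$, then $f\in F^{s+1}_{r,q}(\Omega)$ for $\frac1r=\frac1p+\frac1{p_0}$.
\end{enumerate}
\end{theorem}

Prats \cite{Pra20} proved composition and inverse function theorems for bi-Lipschitz maps of Triebel-Lizorkin class. Critical spaces of smoothness below one, on the other hand, are preserved by every quasiconformal map (see \cite{KYZ11}), and he asked whether the bi-Lipschitz hypothesis can be relaxed in a similar way for smoothness above one. The next theorem does so for $d\geq3$.

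\begin{theorem}\label{theoComposition}
Let $d\geq3$, $s>0$ and $\frac d{d+s}<q\leq\infty$. Let $f:\Omega_1\to\Omega_2$ be a quasiconformal homeomorphism between bounded uniform domains with $G_f\in F^s_{d/s,q}(\Omega_1)$. Then $G_{f^{-1}}\in F^s_{d/s,q}(\Omega_2)$, and $u\mapsto u\circ f$ is an isomorphism
$$F^{s+1}_{\frac d{s+1},q}(\Omega_2)\longrightarrow F^{s+1}_{\frac d{s+1},q}(\Omega_1).$$
\end{theorem}

For $s<d$ such maps need not be Lipschitz: an example is $x\log\frac1{|x|}$ in $B(0,\frac1{10})$. The condition on $G_f$ is sufficient for the invariance, and we do not claim that it is necessary.

The three results come from a single approximation theorem. For a function $b(x,t)\geq0$ of a point $x$ and a dyadic radius $t\in2^{\mathbb Z}$, taken to be zero where it is not defined, set
$$\norm{b}_{s,p,q}:=\Big\|\Big(\sum_t\big(t^{-s}b(\cdot,t)\big)^q\Big)^{1/q}\Big\|_{L^p},$$
with the usual change for $q=\infty$. We write $\B$ for the unit ball.

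\begin{theorem}\label{theoApprox}
In the setting of Theorem \ref{theoMap}, let $k=\lfloor s\rfloor$. There are constants $\rho>1$, $\Lambda$, $C$ and a function $\gamma(x,t)\in(0,1]$ with $\norm{\gamma}_{s,p,q}<\infty$ for which the following holds. If $t\leq1$ is dyadic and $B(x,\Lambda t)\subset\Omega$, and we put
$$g(z):=\frac{f(x+tz)-f(x)}{\diam f(B(x,t))},\qquad\gamma=\gamma(x,t),$$
then there is a sense-preserving $C$-bi-Lipschitz diffeomorphism $\Pi$ of $\R^d$ such that
\begin{gather}
|D^{l+1}\Pi|\leq C\gamma^{\frac l{k+1}}\qquad\mbox{for }1\leq l\leq k+1,\label{eqFlat}\\
\int_{\B}\big(|Dg-D\Pi|^\rho+|Dg-D\Pi|^d\big)\leq C\gamma^\rho.\label{eqApprox}
\end{gather}
The constants depend only on $d,K,s,p,q,\Omega$. If $sp<d$, then $\norm{\gamma}_{s,p,q}\leq C\norm{G_f}_{F^s_{p,q}(\Omega)}$.
\end{theorem}

Theorem \ref{theoApprox} is proven in Section \ref{secApprox}. For $d\geq3$, the rigidity of conformal maps lets us carry a polynomial approximation of $f$ from a ball to a neighboring one. We can therefore descend towards the boundary along chains of balls, with no boundary condition, as long as $G_f$ stays close to a polynomial. The descent has to start on a ball where $f$ is almost affine. Where $G_f$ is almost constant, this can only fail because $f$ resembles an inversion with a nearby pole, and a counting argument shows that such balls are scarce.

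In the plane the problem is linear and has been studied by means of the Beurling transform, see \cite{CFMOZ09,CMO13,Pra18}. The fact that $\log\partial f$ behaves better than $\partial f$ was observed in \cite{CFMOZ09}, and \cite{BCO17} proves that it inherits $W^{s,2/s}$ regularity for $\frac12<s<1$. Regularity up to the boundary is the subject of Astala, Prats and Saksman \cite{APS19}, the closest predecessor of Theorem \ref{theoMap}. There $sp>2$, and both domains must have boundaries of class $B^{s+1-1/p}_{p,p}$, a condition shown to be optimal.

For $d\geq3$ the Beltrami system is nonlinear and overdetermined. The results known to us are Reimann's theorem that $\log J_f\in BMO$ \cite{Rei74}, and interior regularity when $G_f$ is H\"older continuous or smoother \cite{Iwa82,She82,JLS17}. The idea that the rigidity of M\"obius transformations reaches the boundary of a rough domain is due to Reshetnyak \cite{Res94}, for distortion uniformly close to one; see also \cite{FZ05,Zha26}. Iterated polynomial approximation is a classical device in pointwise elliptic regularity, see \cite{Caf89}.

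\subsection{Notation}

We write $a\lesssim b$ for $a\leq Cb$, where $C$ depends only on $d$, $K$, the indices and the domains, unless stated otherwise. After a dilation, the domains have diameter one. Matrices carry the Hilbert-Schmidt norm, $GL^+$ is the set of matrices with positive determinant, and
$$\Phi(M):=(\det M)^{-2/d}M^TM,$$
so that $G_f=\Phi(Df)$. The Hardy-Littlewood maximal operator is $\mathcal M$, and $\mathcal P_k$ denotes the (scalar, vector or matrix) polynomials of degree at most $k$. We put
$$\norm{u}_{\nu,E}:=\Big(\fint_E|u|^\nu\Big)^{1/\nu},\qquad\osc^k_\nu(u,E):=\inf_{P\in\mathcal P_k}\norm{u-P}_{\nu,E}.$$
We will use without mention that $r^l\sup_{MB}|D^lP|\lesssim_{k,\nu,M}\norm{P}_{\nu,B}$ for $P\in\mathcal P_k$ and a ball $B$ of radius $r$.

\section{Regularity, composition and inverse function theorems}

In this section we deduce Theorems \ref{theoMain}, \ref{theoMap} and \ref{theoComposition} from Theorem \ref{theoApprox}.

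\subsection{Background}

\begin{proposition}\label{propoNorms}
Let $(s,p,q)$ be admissible and let $k\geq\lfloor s\rfloor$ be an integer.
\begin{enumerate}[(a)]
\item Let $\rho\geq1$ satisfy $s>\frac d{\min\{p,q\}}-\frac d\rho$, and let $R<\infty$. If $b(x,t)=\osc^k_\rho(u,B(x,t))$ for $t\leq R$, then $\norm{b}_{s,p,q}\lesssim_R\norm{u}_{F^s_{p,q}(\R^d)}$.
\item Let $\Omega$ be a bounded uniform domain, $0<\nu\leq1$ and $\Lambda\geq1$. There is a ball $B_*$ with $\Lambda B_*\subset\Omega$ such that, if $u\in L^1_{\rm loc}(\Omega)$ and $b(x,t)=\osc^k_\nu(u,B(x,t))$ whenever $B(x,\Lambda t)\subset\Omega$, then
$$\norm{u}_{F^s_{p,q}(\Omega)}\lesssim_{\nu,\Lambda}\norm{u}_{\nu,B_*}+\norm{b}_{s,p,q}.$$
If the right-hand side is finite and $u$ is bounded, then $u$ has an extension in $F^s_{p,q}\cap L^\infty(\R^d)$.
\end{enumerate}
\end{proposition}

Part (a) is contained in \cite[Theorem 3.5.1]{Tri92}. Part (b) is a variant of results in \cite{See89,Pra20}, and we prove it in Section \ref{secUniform}.

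Next we recall standard properties of quasiconformal maps (see \cite[Chapter 11]{Hei01}, \cite{Geh73}, \cite{IM01}). Fix $\Lambda\geq100$ large in terms of $d$ and $K$, and call a ball $B$ \emph{interior} if $\Lambda B\subset\Omega$. Then $f$ is quasisymmetric on $16B$, and $J_f$ is an $A_\infty$ weight there. Thus, for some $\eta=\eta(d,K)>0$ and all balls $B_1\subset B_2\subset16B$ with radii $r_1$, $r_2$,
\begin{equation}\label{eqQS}
\Big(\frac{r_1}{r_2}\Big)^{1/\eta}\lesssim\frac{\diam f(B_1)}{\diam f(B_2)}\lesssim\Big(\frac{r_1}{r_2}\Big)^{\eta},
\end{equation}
\begin{equation}\label{eqGehring}
\fint_{B_1}\Big(\frac{J_f}{J_{B_1}}\Big)^{1+\eta}+\fint_{B_1}\Big(\frac{J_f}{J_{B_1}}\Big)^{-\eta}\lesssim1,\qquad J_{B_1}:=\frac{|f(B_1)|}{|B_1|}\approx\Big(\frac{\diam f(B_1)}{r_1}\Big)^d.
\end{equation}
In particular, $J_f\gtrsim J_{B_1}$ on half of $B_1$, all the moments of $\log(J_f/J_{B_1})$ on $B_1$ are bounded, and
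\begin{equation}\label{eqSize}
\norm{Df}_{\nu,B_1}\approx\frac{\diam f(B_1)}{r_1}\qquad\mbox{for }1\leq\nu\leq d.
\end{equation}
By H\"older's inequality and a change of variables we also get
\begin{equation}\label{eqPullback}
\norm{w\circ f}_{\nu,B_1}\lesssim\norm{w}_{1,f(B_1)}\qquad\mbox{for }\nu=\tfrac\eta{1+\eta}.
\end{equation}
Finally, if $\Lambda'B\subset\Omega$, then $\diam f(B)/\dist(f(B),\partial f(\Omega))$ is as small as we wish for $\Lambda'$ large. All these facts apply to $f^{-1}$ as well.

Given an interior ball $B(x,t)$, let $g$, $\Pi$ and $\gamma$ be as in Theorem \ref{theoApprox}, and let $v:=g-\Pi$. Adding a constant to $\Pi$, we assume that $v$ has mean zero in $\B$. By \eqref{eqApprox} and the Poincar\'e inequality,
\begin{equation}\label{eqv}
|v|\lesssim1\ \mbox{ in }\B,\qquad\int_\B\big(|v|+|Dv|+|Dv|^d\big)\lesssim\gamma.
\end{equation}
By the chain rule $\Pi^{-1}$ also satisfies \eqref{eqFlat}, and for every smooth function $\Psi$ on $GL^+$,
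\begin{equation}\label{eqPsi}
|D^{k+1}[\Psi(D\Pi)]|+|D^{k+1}[\Psi(D(\Pi^{-1}))]|\lesssim_\Psi\gamma .
\end{equation}

\subsection{Proof of Theorems \ref{theoMain} and \ref{theoMap}}

\begin{proof}[Proof of Theorem \ref{theoMain}]
Assume that $G_f\in F^s_{p,q}(\Omega)$, and let $\Psi(M)$ be either $\log\det M$ or $(\det M)^{-1/d}M$. Then $\Psi(Df(x+tz))-\Psi(Dg(z))$ is constant, and
$$|\Psi(Dg)-\Psi(D\Pi)|\lesssim|Dv|\,(1+|\log J_g|).$$
Indeed, $D\Pi$ ranges in a compact subset of $GL^+$. Where $|Dv|$ is below a small constant we use that $\Psi$ is locally Lipschitz, and elsewhere that $|\Psi(Dg)|\lesssim1+|\log J_g|$. By H\"older's inequality, \eqref{eqApprox} and \eqref{eqGehring}, the integral of the right-hand side over $\B$ is $\lesssim\gamma$. Together with \eqref{eqPsi} and Taylor's formula, this gives
$$\osc^k_1(\Psi(Df),B(x,t))\lesssim\gamma(x,t).$$
Now apply Proposition \ref{propoNorms}(b). The term on $B_*$ is $\lesssim1\lesssim\norm{G_f}_{F^s_{p,q}(\Omega)}$, after subtracting $\log J_{B_*}$ in the case of the Jacobian. This proves the direct implication and the estimate.

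Conversely, if $U_f\in F^s_{p,q}(\Omega)$, then it has an extension in $F^s_{p,q}\cap L^\infty(\R^d)$ by Proposition \ref{propoNorms}. This space is an algebra \cite[Section 4.6.4]{RS96}, so $G_f=U_f^TU_f\in F^s_{p,q}(\Omega)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theoMap}]
By \eqref{eqv}, \eqref{eqFlat} with $l=k+1$, and \eqref{eqSize},
$$\osc^{k+1}_1(f,B(x,t))\lesssim\gamma(x,t)\diam f(B(x,t))\lesssim t\,\gamma(x,t)\,\mathcal M(\chi_\Omega|Df|)(x).$$
Let $Df\in L^{p_0}(\Omega)$ with $p_0\geq d$, and let $\frac1r=\frac1p+\frac1{p_0}$. Then $(s+1,r,q)$ is admissible, and H\"older's inequality and Proposition \ref{propoNorms}(b) give $f\in F^{s+1}_{r,q}(\Omega)$. This holds whatever the value of $sp$, and it proves (c).

If $sp>d$, then $\log J_f$ is bounded by Theorem \ref{theoMain}, so we can take $p_0=\infty$. Any extension of $f$ in $F^{s+1}_{p,q}(\R^d)$ is $C^1$, and its Jacobian is positive on $\overline\Omega$. If $sp=d$, then $e^{N|\log J_f|}\in L^1(\Omega)$ for every $N$ by Trudinger's embedding, so we can take any $p_0\in[d,\infty)$.
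\end{proof}

\subsection{Proof of Theorem \ref{theoComposition}: the critical spaces}

The following lemma is a form of the quasiconformal invariance of critical norms (compare with \cite{KYZ11}).

\begin{lemma}\label{lemTransfer}
Let $h:\Omega_1\to\Omega_2$ be quasiconformal, $\alpha>0$ and $0<q\leq\infty$. Let $a(x,t)\geq0$ be defined for $x\in\Omega_1$, and let $b(y,\tau)\geq0$ be defined when $B(y,\Lambda'\tau)\subset\Omega_2$, with $\Lambda'$ large. Assume that for each such ball $B'=B(y,\tau)$ there is a dyadic $t\approx\diam h^{-1}(B')$ with
$$b(y,\tau)\leq a(x,t)\qquad\mbox{for all }x\in h^{-1}(B').$$
Then $\norm{b}_{\alpha,d/\alpha,q}\lesssim\norm{a}_{\alpha,d/\alpha,q}$.
\end{lemma}

\begin{proof}
If $B(w,\Lambda'\tau/2)\subset\Omega_2$, define
$$F_\tau(w):=J_{h^{-1}}(w)^{\alpha/d}\max\big\{t^{-\alpha}a(h^{-1}(w),t):\ C^{-1}\leq t/\diam h^{-1}(B(w,\tau))\leq C\big\},$$
where $C$ is a large constant, and let $F_\tau(w)=0$ otherwise. On half of $B'$ we have $J_{h^{-1}}\gtrsim(t/\tau)^d$, and hence $F_\tau\gtrsim\tau^{-\alpha}b(y,\tau)$. Thus $\tau^{-\alpha}b(y,\tau)\lesssim\mathcal M(F_\tau^\theta)(y)^{1/\theta}$ for every $\theta>0$. Take $\theta<\min\{d/\alpha,q\}$ and apply the Fefferman-Stein inequality. By \eqref{eqQS}, for fixed $w$ each $t$ occurs for boundedly many $\tau$. Therefore
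$$\norm{b}^{d/\alpha}_{\alpha,d/\alpha,q}\lesssim\int_{\Omega_2}\Big(\sum_t\big(t^{-\alpha}a(h^{-1}(w),t)\big)^q\Big)^{\frac d{\alpha q}}J_{h^{-1}}(w)\,dw=\norm{a}^{d/\alpha}_{\alpha,d/\alpha,q}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{theoComposition}]
We begin with the inverse. Let $B'=B(y,\tau)$ with $\Lambda'B'\subset\Omega_2$, and let $t$ be the least dyadic number with $t\geq\diam f^{-1}(B')$. For $\Lambda'$ large and every $x\in f^{-1}(B')$, the ball $B(x,t)$ is interior, its image contains $B'$, and $\diam f(B(x,t))\approx\tau$. In the normalized coordinates, $B'$ becomes a ball $B''\subset g(\B)$ of radius $\approx1$.

We have $G_{g^{-1}}(g(z))=\Phi(Dg(z)^{-1})$, and likewise for $\Pi$. Both tensors are bounded, and $G_{\Pi^{-1}}$ is Lipschitz. Hence
$$|G_{g^{-1}}-G_{\Pi^{-1}}|(g(z))\lesssim\min\{1,|Dv(z)|+|v(z)|\}.$$
Since $J_g\lesssim1+|Dv|^d$, a change of variables and \eqref{eqv} give $\int_{B''}|G_{g^{-1}}-G_{\Pi^{-1}}|\lesssim\gamma$. By \eqref{eqPsi},
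$$\osc^k_1(G_{f^{-1}},B')\lesssim\gamma(x,t).$$
Lemma \ref{lemTransfer} with $\alpha=s$ and Proposition \ref{propoNorms}(b) show that $G_{f^{-1}}\in F^s_{d/s,q}(\Omega_2)$.

The hypotheses are now symmetric in $f$ and $f^{-1}$, so it remains to prove that the composition operator is bounded. Let $u\in F^{s+1}_{d/(s+1),q}(\R^d)$. It belongs to $L^r$ for all large $r<\infty$, so $u\circ f\in L^1_{\rm loc}(\Omega_1)$ by \eqref{eqGehring} for $f^{-1}$.

Let $B=B(x,t)$ with $\Lambda'B\subset\Omega_1$, and put $\widetilde\Pi(x+tz):=f(x)+\diam f(B)\,\Pi(z)$. Choose a dyadic $\tau\approx\diam f(B)$ so that $B^*:=B(f(x),\tau/2)$ contains $f(B)\cup\widetilde\Pi(B)$. Let
$$A_i(x,t):=\osc^{i-1}_1(u,B^*),\qquad\theta_i:=\frac{k+2-i}{k+1},\qquad1\leq i\leq k+2,$$
and let $T\in\mathcal P_{k+1}$ be a best approximation to $u$ in $L^1(B^*)$. Comparing $T$ with a best approximation of degree $i-1$, we see that $\tau^i|D^iT|\lesssim A_i$ in $B^*$ for $1\leq i\leq k+1$. We split
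$$u\circ f=(u-T)\circ f+(T\circ f-T\circ\widetilde\Pi)+T\circ\widetilde\Pi .$$
For $\nu$ as in \eqref{eqPullback}, the first term has $\norm{\cdot}_{\nu,B}\lesssim A_{k+2}$. The second has $\norm{\cdot}_{1,B}\lesssim\gamma A_1$ by \eqref{eqv}. For the third, the Fa\`a di Bruno formula and \eqref{eqFlat} give $t^{k+2}|D^{k+2}(T\circ\widetilde\Pi)|\lesssim\sum_{i\leq k+1}\gamma^{\theta_i}A_i$ in $B$. Thus
$$\osc^{k+1}_\nu(u\circ f,B)\lesssim\sum_{i=1}^{k+2}\gamma^{\theta_i}A_i .$$

Set $s_i:=1+s(1-\theta_i)$ and $q_i:=q/(1-\theta_i)$, with $q_1=\infty$. By H\"older's inequality,
$$\norm{\gamma^{\theta_i}A_i}_{s+1,\frac d{s+1},q}\leq\norm{\gamma}^{\theta_i}_{s,\frac ds,q}\norm{A_i}_{s_i,\frac d{s_i},q_i}.$$
For every $y\in f(B)$ we have $A_i(x,t)\lesssim a_i(y,\tau):=\osc^{i-1}_1(u,B(y,\tau))$, and $\tau\lesssim1$. By Lemma \ref{lemTransfer} for $h=f^{-1}$, it suffices to bound $\norm{a_i}_{s_i,d/s_i,q_i}$.

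For $i=1$ we have $\tau^{-1}a_1\lesssim\mathcal M(|\nabla u|)$, so this quantity is $\lesssim\norm{\nabla u}_{L^d}$. For $i\geq2$, the triple $(s_i,d/s_i,q_i)$ is admissible and $s_i<i$, because $s<k+1$. Hence Proposition \ref{propoNorms}(a) bounds it by the norm of $u$ in $F^{s_i}_{d/s_i,q_i}$. For $i=k+2$ this is the given space, and for $i\leq k+1$ we use the Sobolev embedding. Finally, $\norm{u\circ f}_{\nu,B_*}\lesssim\norm{u}_{1,f(B_*)}$, and Proposition \ref{propoNorms}(b) completes the proof.
\end{proof}

\section{Uniform domains}\label{secUniform}

Here we collect the geometric facts that we need and prove Proposition \ref{propoNorms}(b).

\begin{definition}
A bounded domain $\Omega$ is \emph{uniform} if there is $c>0$ such that any two points $x,y\in\Omega$ are joined by a curve in $\Omega$ of length at most $|x-y|/c$, all of whose points $z$ satisfy $\dist(z,\partial\Omega)\geq c\min\{|z-x|,|z-y|\}$.
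\end{definition}

Bounded Lipschitz domains are uniform, and so are the images of a ball under quasiconformal maps of $\R^d$. For any fixed value of $\Lambda$ in the definition of interior balls, we have the following.
\begin{enumerate}[(U1)]
\item There is $c_0>0$ such that, for $x\in\Omega$ and $0<t\leq1$, the ball $B(x,t)$ contains an interior ball of radius $c_0t$.
\item For every $M$ there is $M'$ with the following property. If $B,B'\subset B(x,Mt)$ are interior balls with radii at least $t/M$, then there are interior balls $B=B_0,B_1,\dots,B_n=B'$, with $n\leq M'$, such that $B_{i+1}\subset2B_i$, $B_i\subset2B_{i+1}$ and $8B_i\subset B(x,M't)$.
\end{enumerate}
For (U1), follow a curve from $x$ to a far point. For (U2), shrink $B$ to a small multiple of $t$, slide it along a curve joining the two centers, and let it grow again.

Let $\mathcal D$ be the family of half-open dyadic cubes $Q$ with side-length $\ell(Q)\leq1$ and $3Q\cap\Omega\neq\emptyset$. For each of them we fix a point $x_Q\in3Q\cap\Omega$ and an interior ball $B_Q\subset B(x_Q,\ell(Q))$ of radius $c_0\ell(Q)$.

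\begin{proof}[Proof of Proposition \ref{propoNorms}(b)]
We use the atomic decomposition theorem \cite[Section 1.5]{Tri06}, which requires no moment conditions for admissible indices. It states that if $a_Q$ is supported in $3Q$ and $|D^la_Q|\leq\lambda_Q\ell(Q)^{-l}$ for $l\leq k+1$, then
\begin{equation}\label{eqAtoms}
\Big\|\sum_Qa_Q\Big\|_{F^s_{p,q}(\R^d)}\lesssim\Big\|\Big(\sum_Q\big(\ell(Q)^{-s}\lambda_Q\chi_Q\big)^q\Big)^{1/q}\Big\|_{L^p},
\end{equation}
and the series converges in $L^1_{\rm loc}$ if the right-hand side is finite.

In this proof, interior balls are taken with respect to $100\Lambda$. Let $\mathcal D_j$ consist of the cubes in $\mathcal D$ with side-length $2^{-j}$. Let $\{\varphi_Q\}$ be a standard smooth partition of unity for each dyadic generation, with $\varphi_Q$ supported in $2Q$. Let $P_Q\in\mathcal P_k$ be a best approximation to $u$ in $L^\nu(B_Q)$, and set
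$$u_j:=\sum_{Q\in\mathcal D_j}\varphi_QP_Q,\qquad a_Q:=\varphi_Q\sum_{Q'\in\mathcal D_{j+1}}\varphi_{Q'}(P_{Q'}-P_Q)\quad\mbox{for }Q\in\mathcal D_j.$$
Then $u_j\to u$ at the Lebesgue points of $u$, and $u_{j+1}-u_j=\sum_{Q\in\mathcal D_j}a_Q$ in $\Omega$. So $\widetilde u:=u_0+\sum_Qa_Q$ extends $u$, provided that the series converges.

Join $B_Q$ to each relevant $B_{Q'}$ by a chain as in (U2), and compare the best approximations on consecutive balls. We see that we can take $\lambda_Q\lesssim\sum_i\osc^k_\nu(u,2B_i)$, where the sum runs over boundedly many balls $B_i$ of radius $\approx\ell(Q)$, at distance $\lesssim\ell(Q)$ from $Q$. Each term is $\lesssim b(y,t)$ for some dyadic $t\approx\ell(Q)$ and all $y\in B_i$. Hence, for every $\theta>0$,
$$\lambda_Q\chi_Q\lesssim\sum_{t\approx\ell(Q)}\mathcal M\big(b(\cdot,t)^\theta\big)^{1/\theta}.$$
By the Fefferman-Stein inequality with $\theta<\min\{p,q\}$, the right-hand side of \eqref{eqAtoms} is $\lesssim\norm{b}_{s,p,q}$. Let $B_*$ be one of the balls $B_Q$ with $Q\in\mathcal D_0$. The same chains bound the finitely many polynomials in $u_0$ by $C(\norm{u}_{\nu,B_*}+\norm{b}_{s,p,q})$, and the estimate follows.

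If $u$ is bounded, then the functions $u_j$ and $a_Q$ are uniformly bounded. At a point $y$, the series telescopes while $2^{-j}>C\dist(y,\Omega)$, and its terms vanish once $2^{-j}<\dist(y,\Omega)/C$. Hence $\widetilde u$ is bounded.
\end{proof}

\section{Approximation by diffeomorphisms}\label{secApprox}

In this section we prove Theorem \ref{theoApprox}. Let $k=\lfloor s\rfloor$ and $m=\max\{k,1\}$, and fix
$$s<\lambda<k+1,\qquad1<\rho<\tfrac65\quad\mbox{with}\quad s>\tfrac d{\min\{p,q\}}-\tfrac d\rho,\qquad\sigma:=\tfrac{d\rho}{d-\rho}\in(\rho,2).$$
Let $\mathcal K$ be the compact set of matrices with $|A|=1$ and $\det A\geq\frac1{2K}$. The differential of $\Phi$ at $A$ is
$$L_AX=2(\det A)^{-2/d}A^T\,S(XA^{-1})\,A,\qquad\mbox{where}\quad S(Y):=\tfrac12(Y+Y^T)-\tfrac1d(\operatorname{tr}Y)I.$$

\subsection{Rigidity on a ball}

The first two lemmata are versions of well-known results (see \cite{Res94,IM01}).

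\begin{lemma}\label{lemCompact}
Let $f_i$ be $K$-quasiconformal maps on a domain $V$. Assume that $f_i(x_0)=0$ and $\norm{Df_i}_{\rho,B}\approx1$ for a fixed ball $B\Subset V$ centered at $x_0$, and that $G_{f_i}$ converges in $L^1_{\rm loc}(V)$ to a constant matrix $G_0$. Then a subsequence converges in $W^{1,d}_{\rm loc}(V)$ to $\psi\circ G_0^{1/2}$, where $\psi$ is a M\"obius transformation.
\end{lemma}

\begin{proof}
By local quasisymmetry, a subsequence converges locally uniformly to a quasiconformal map $f$. By \eqref{eqGehring}, $Df_i$ is bounded in $L^{d(1+\eta)}_{\rm loc}$. Note that $\det G_0=1$ and $|Df_iG_{f_i}^{-1/2}|^d=d^{d/2}J_{f_i}$. For $0\leq\zeta\in C_c^\infty(V)$, lower semicontinuity and the weak continuity of the Jacobian give
$$\int\zeta|DfG_0^{-1/2}|^d\leq\lim_i\int\zeta|Df_iG_0^{-1/2}|^d=d^{d/2}\int\zeta J_f\leq\int\zeta|DfG_0^{-1/2}|^d,$$
where the last step is Hadamard's inequality. So equality holds throughout. Then $DfG_0^{-1/2}$ is a conformal matrix almost everywhere, and Liouville's theorem applies to $f\circ G_0^{-1/2}$. Since the norms converge, the convergence is strong.
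\end{proof}

\begin{lemma}\label{lemKorn}
Let $A\in\mathcal K$, let $B$ be a ball, $w\in W^{1,\rho}(B;\R^d)$ and $l\geq1$. There is $\pi\in\mathcal P_{l+1}$ such that
$$\norm{Dw-D\pi}_{\rho,B}\lesssim_l\osc^l_\rho(L_ADw,B).$$
\end{lemma}

\begin{proof}
Let $S=S(Dw)$, $h=\frac1d\dv w$ and $E=S+hI$. In the sense of distributions,
\begin{gather*}
(d-2)\partial_i\partial_jh+\delta_{ij}\Delta h=\partial_i(\dv S)_j+\partial_j(\dv S)_i-\Delta S_{ij},\\
\partial_j\partial_nw_i=\partial_jE_{in}+\partial_nE_{ij}-\partial_iE_{jn}.
\end{gather*}
Since $d\geq3$, the first identity and its trace express $D^2h$ linearly in terms of $D^2S$. The second then does the same for $D^3w$. After a linear change of variables, $D^3w$ is a linear function of $D^2(L_ADw)$, with coefficients that are bounded for $A\in\mathcal K$. Taking $B=\B$, for every $P\in\mathcal P_l$ we get
$$\norm{D^{l+2}w}_{W^{-l-1,\rho}(\B)}\lesssim\norm{L_ADw-P}_{L^\rho(\B)}.$$
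To conclude, apply the inequality of Ne\v{c}as \cite{Nec66}, $\inf_c\norm{\xi-c}_{W^{-j,\rho}(\B)}\lesssim\norm{D\xi}_{W^{-j-1,\rho}(\B)}$, for $j=l,l-1,\dots,0$.
\end{proof}

In the rest of this subsection $A\in\mathcal K$, and $\Pi$ is a polynomial map with $|D\Pi-A|\leq\kappa$ on the balls considered. We take $\kappa$ so small that $D\Pi$ stays in a fixed compact subset of $GL^+$. We write
$$v:=f-\Pi,\qquad H:=G_f-\Phi(D\Pi).$$
Then
\begin{equation}\label{eqLinearize}
|H|\lesssim\min\{1,|Dv|\},\qquad|L_ADv-H|\lesssim|D\Pi-A|\,|Dv|+|Dv|^{2/\rho}.
\end{equation}
Where $|Dv|$ is small this is Taylor's formula, and elsewhere it follows from the boundedness of $G_f$.

\begin{lemma}\label{lemCaccioppoli}
If $B$ is interior, $\norm{Dv}_{\rho,4B}\leq1$ and $1\leq r<r'\leq4$, then
$$\fint_{rB}\big(|Dv|^2+|Dv|^d\big)\lesssim\fint_{4B}|H|^2+(r'-r)^{-d}\norm{Dv}^\sigma_{\rho,r'B}.$$
\end{lemma}

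\begin{proof}
Assume that $B=\B$, and let $\mathcal A_G(\xi):=\langle G^{-1}\xi,\xi\rangle^{\frac{d-2}2}G^{-1}\xi$. The vector $\mathcal A_{G_f}(\nabla f_i)$ is the $i$-th row of the cofactor matrix of $Df$, so it is divergence free. The same holds for $\mathcal A_{\Phi(D\Pi)}(\nabla\Pi_i)$. Let $w$ be $v_i$ minus its mean in $r'B$. Since $|\nabla\Pi_i|\approx1$, the field $X:=\mathcal A_{G_f}(\nabla f_i)-\mathcal A_{G_f}(\nabla\Pi_i)$ satisfies the standard inequalities
$$\langle X,\nabla w\rangle\gtrsim|\nabla w|^2+|\nabla w|^d,\qquad|X|\lesssim|\nabla w|+|\nabla w|^{d-1}.$$
Moreover, $\dv X=\dv Y$, where $Y:=\mathcal A_{\Phi(D\Pi)}(\nabla\Pi_i)-\mathcal A_{G_f}(\nabla\Pi_i)$ satisfies $|Y|\lesssim|H|$. Test this equation with $\zeta^dw$, where $\zeta$ is a cutoff function between $rB$ and $r'B$. We get
$$\int\zeta^d\big(|\nabla w|^2+|\nabla w|^d\big)\lesssim\int\zeta^d|H||\nabla w|+\int\zeta^{d-1}|\nabla\zeta||w|\big(|H|+|\nabla w|+|\nabla w|^{d-1}\big).$$
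By Young's inequality, the left-hand side is
$$\lesssim\int_{4B}|H|^2+(r'-r)^{-d}\int_{r'B}\big(|w|^2+|w|^d\big).$$
By \eqref{eqSize} we have $\diam f(4B)\lesssim1$, so $|w|\lesssim1$ and $|w|^2+|w|^d\lesssim|w|^\sigma$. The Sobolev-Poincar\'e inequality finishes the proof.
\end{proof}

The next estimate passes from a ball to a \emph{larger} one. It fails in the plane, and it is what allows us to approach the boundary.

\begin{lemma}\label{lemPropagate}
If $\kappa$ is small enough, $B$ is interior and $|D\Pi-A|\leq\kappa$ in $8B$, then
$$\norm{Dv}_{\rho,2B}\lesssim\norm{Dv}_{\rho,B}+\norm{H}_{\rho,8B}.$$
\end{lemma}

\begin{proof}
Assume that $B=\B$. Let $X$ be the right-hand side, and let $\Theta(r):=\norm{Dv}_{L^\rho(rB)}$. If $X\geq\kappa$, then \eqref{eqQS} and \eqref{eqSize} give $\Theta(2)\lesssim1+\norm{Df}_{\rho,B}\lesssim X/\kappa$.

Suppose that $X<\kappa$. We claim that $\Theta(4)$ is arbitrarily small when $\kappa$ is small. Indeed, along a sequence with $\kappa\to0$ we may assume that the matrices converge to some $A\in\mathcal K$. Then $Df_i\to A$ in $L^\rho(B)$ and $G_{f_i}\to\Phi(A)$ in $L^\rho(8B)$. Any limit given by Lemma \ref{lemCompact} is real analytic, with differential $A$ in $B$ and hence in $8B$. So $Df_i\to A$ in $L^d(4B)$, and the claim follows.

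Let $2\leq r<r'\leq4$. Apply Lemma \ref{lemKorn} in $rB$ with $l=1$, and estimate the polynomial by its norm in $B$. Using \eqref{eqLinearize},
$$\Theta(r)\lesssim\Theta(1)+\norm{L_ADv}_{L^\rho(rB)}\lesssim X+\kappa\,\Theta(r)+\Big(\int_{rB}|Dv|^2\Big)^{1/\rho}.$$
We absorb the middle term and apply Lemma \ref{lemCaccioppoli}, noting that $|H|^2\lesssim|H|^\rho$. This gives
$$\Theta(r)\leq C_1X+C_1(r'-r)^{-d}\,\Theta(r')^{\sigma/\rho},$$
with $C_1$ independent of $\kappa$. Let $r_i=2+2^{1-i}$. If $\Theta(2)>2C_1X$, then $\Theta(r_{i+1})\leq2C_12^{id}\Theta(r_i)^{\sigma/\rho}$ for all $i\geq0$. Since $\sigma>\rho$ and $\Theta(r_0)$ is small, this forces $\Theta(r_i)\to0$, contradicting $\Theta(r_i)\geq\Theta(2)>0$. Hence $\Theta(2)\leq2C_1X$.
\end{proof}

Fix $M:=\max\{4\sqrt d,2/c_0\}$, and let $M'$ be given by (U2). Applying Lemma \ref{lemPropagate} along a chain, we obtain
\begin{equation}\label{eqChain}
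\norm{Dv}_{\rho,2B'}\lesssim\norm{Dv}_{\rho,B}+\norm{H}_{\rho,\Omega\cap B(x,M't)}
\end{equation}
for all interior balls $B,B'\subset B(x,Mt)$ with radii at least $t/M$, provided that $|D\Pi-A|\leq\kappa$ in $B(x,M't)$.

\subsection{Descent from a flat cube}

For $x\in\Omega$ and $0<t\leq1$ define
$$\omega(x,\tau):=\osc^k_\rho(G_f,\Omega\cap B(x,\tau)),\qquad\beta(x,t):=t^\lambda+\sup_{\tau\geq t}\Big(\frac t\tau\Big)^\lambda\omega(x,\tau).$$
By (U1), $|\Omega\cap B(x,\tau)|\approx\min\{\tau,1\}^d$. Hence $\beta(x,t)\approx\beta(y,t)$ for $|x-y|\leq t$, and for $\tau\leq1$ we can bound $\omega$ by the oscillation of any extension of $G_f$. Since $\omega\lesssim1$, for $q<\infty$ and dyadic $t$ we have
$$\beta(x,t)^q\lesssim t^{\lambda q}+\sum_{t\leq\tau\leq1}(t/\tau)^{\lambda q}\omega(x,\tau)^q,$$
with $\tau$ dyadic, and similarly for $q=\infty$. As $\lambda>s$, summing in $t$ and using Proposition \ref{propoNorms}(a) gives
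\begin{equation}\label{eqBeta}
\norm{\beta}_{s,p,q}\lesssim1+\norm{G_f}_{F^s_{p,q}(\Omega)}\lesssim\norm{G_f}_{F^s_{p,q}(\Omega)}.
\end{equation}

If $\beta$ is small, then $G_f$ is close to a constant. More precisely, let $T=t\beta(x,t)^{-1/\lambda}\leq1$. Then
\begin{equation}\label{eqConstant}
\osc^0_\rho(G_f,\Omega\cap B(x,\tau))\lesssim(\tau/T)^{\min\{1,\lambda\}}\qquad\mbox{for }t\leq\tau\leq T.
\end{equation}
Indeed, $\omega(x,\tau)\leq(\tau/T)^\lambda$ for $\tau\geq t$, which settles the case $k=0$. For $k\geq1$, let $P_i$ be a best approximation in $\Omega\cap B(x,2^{-i}T)$. Then $|P_0|\lesssim1$ in $B(x,T)$, and $|P_{i+1}-P_i|\lesssim2^{-i\lambda}$ in $B(x,2^{-i}T)$ as long as $2^{-i-1}T\geq t$. Since $\lambda>1$, summing gives $|DP_i|\lesssim1/T$ in $B(x,2^{-i}T)$, and \eqref{eqConstant} follows.

\begin{definition}
For a ball $B$, let $\phi_f(B):=\osc^0_\rho(Df,B)/\norm{Df}_{\rho,B}$. Given $\delta>0$, a cube $Q\in\mathcal D$ is \emph{flat} if $\phi_f(B_Q)<\delta/2$.
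\end{definition}

\begin{proposition}\label{propoDescent}
The following holds for every sufficiently small $\delta$. Let $B(x,t)$ be an interior ball with $t$ dyadic. Assume that $x$ belongs to a flat cube of side-length $T\geq t$ and that $\beta(x,t)\leq\delta^2(t/T)^\lambda$. Then there is a diffeomorphism $\Pi$ as in Theorem \ref{theoApprox}, with $\gamma=(t/T)^\lambda$.
\end{proposition}

\begin{proof}
Translate and rescale so that $x=0$ and $T=1$. Let $t_j=2^{-j}$ and $t=t_J$. Let $B_j\subset B(0,Mt_j/2)$ be the ball $B_Q$ of the dyadic cube of side-length $t_j$ that contains $x$. By hypothesis,
\begin{equation}\label{eqHyp}
\omega(0,\tau)\leq\delta^2\tau^\lambda\qquad\mbox{for }\tau\geq t.
\end{equation}
After multiplying $f$ by a constant, flatness gives a matrix $A$ with $|A|=1$ and $\norm{Df-A}_{\rho,B_0}\leq\delta$. Since $A$ is $\delta$-close to some value of $Df$, it belongs to $\mathcal K$.

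Starting with $\Pi_0(y)=Ay$, we construct $\Pi_j\in\mathcal P_{m+1}$ for $j\leq J$ such that
\begin{equation}\label{eqInduction}
\norm{Df-D\Pi_j}_{\rho,B_j}\leq\delta t_j^\lambda,\qquad\norm{D\Pi_j-D\Pi_{j-1}}_{\rho,B_j}\leq C_2\delta t_j^\lambda\quad(j\geq1).
\end{equation}
In this proof the implicit constants are independent of $C_2$ and $\delta$, whereas $C'$ may depend on $C_2$. We will choose $C_2$ first and $\delta$ afterwards.

Assume that $\Pi_0,\dots,\Pi_j$ have been found. Let $\Pi=\Pi_j$ and $e=\delta t_j^\lambda$, and define $v$ and $H$ as before. For $1\leq i\leq j$ we have $|D^{l+1}(\Pi_i-\Pi_{i-1})|\leq C'\delta t_i^{\lambda-l}$ in $B(0,M't_j)$. The sum of $t_i^{\lambda-l}$ over $i\leq j$ is bounded if $l\leq k$, and it is $\lesssim t_j^{\lambda-1}$ if $k=0$ and $l=1$. Since $\lambda<k+1$, in $B(0,M't_j)$ we get
\begin{equation}\label{eqCoefficients}
|D\Pi-A|\leq C'\delta,\qquad t_j^l|D^{l+1}\Pi|\leq C'\delta\,t_j^{\frac{l\lambda}{k+1}}\quad\mbox{for }l\geq1.
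\end{equation}
As $D\Pi$ has degree at most $m$, every term of $D^{m+1}[\Phi(D\Pi)]$ contains at least two derivatives of $D\Pi$ as factors. Hence $t_j^{m+1}|D^{m+1}[\Phi(D\Pi)]|\leq C'\delta^2t_j^\lambda$. Let $E:=\Omega\cap B(0,M't_j)$. By \eqref{eqHyp} and Taylor's formula, there is $P\in\mathcal P_m$ with
\begin{equation}\label{eqHP}
\norm{H-P}_{\rho,E}\leq C'\delta e\leq e.
\end{equation}
By \eqref{eqLinearize} we have $\norm{H}_{\rho,B_j}\lesssim e$. Therefore $\norm{P}_{\rho,B_j}\lesssim e$, and $|P|\lesssim e$ in $E$. Since $H-P$ is bounded, it follows that
$$\norm{H}_{\rho,E}\lesssim e,\qquad\fint_E|H|^2\lesssim(C'\delta e)^\rho+e^2.$$

Let $B'=B_{j+1}$ if $j<J$, and let $B'=B(0,t)$ if $j=J$. By \eqref{eqChain}, and by Lemma \ref{lemCaccioppoli} applied to $\frac12B'$,
\begin{equation}\label{eqStep}
\norm{Dv}_{\rho,2B'}\lesssim e,\qquad\fint_{B'}\big(|Dv|^2+|Dv|^d\big)\lesssim(C'\delta e)^\rho+e^\sigma.
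\end{equation}
Combining \eqref{eqLinearize}, \eqref{eqCoefficients}, \eqref{eqHP} and \eqref{eqStep}, we obtain
$$\norm{L_ADv-P}_{\rho,B'}\leq C'\big(\delta+\delta^{\frac\sigma\rho-1}\big)e.$$
If $j<J$, Lemma \ref{lemKorn} provides $\pi\in\mathcal P_{m+1}$ with $\norm{Dv-D\pi}_{\rho,B_{j+1}}\leq2^{-\lambda}e$, provided that $\delta$ is small. Put $\Pi_{j+1}:=\Pi_j+\pi$. The first inequality in \eqref{eqInduction} holds for $j+1$. By \eqref{eqStep}, $\norm{D\pi}_{\rho,B_{j+1}}\lesssim e$ with a constant independent of $C_2$, and this fixes $C_2$. The induction is complete.

For $j=J$, \eqref{eqStep} gives $\fint_{B(0,t)}(|Dv|^\rho+|Dv|^d)\lesssim\gamma^\rho$, and $\diam f(B(0,t))\approx t$ by \eqref{eqSize}. Rescaling $\Pi_J$ in the same way as $f$, we get a polynomial $\Pi^*$ that satisfies \eqref{eqApprox}. By \eqref{eqCoefficients},
$$|D^{l+1}\Pi^*(0)|\leq C'\delta R^{-l}\quad\mbox{for }l\geq1,\qquad\mbox{where }R:=\gamma^{-\frac1{k+1}}\geq1.$$
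Let $\Pi^1$ be the first-order Taylor polynomial of $\Pi^*$ at the origin. Its differential lies in a fixed compact subset of $GL^+$. Take $\zeta\in C_c^\infty(2\B)$ equal to one on $\B$. The map $\Pi^1+\zeta(\cdot/R)(\Pi^*-\Pi^1)$ coincides with $\Pi^*$ on $\B$ and satisfies \eqref{eqFlat}. Its differential is $C'\delta$-close to $D\Pi^1$ everywhere, so it is a bi-Lipschitz diffeomorphism.
\end{proof}

\subsection{Counting the cubes which are not flat}

It remains to find enough flat cubes. Given $N\geq1$, we call \emph{children} of $Q\in\mathcal D$ the cubes $Q'\in\mathcal D$ with $Q'\subset Q$ and $\ell(Q')=2^{-N}\ell(Q)$. We write
$$\Delta(Q):=\ell(Q)\norm{Df}_{\rho,B_Q}\approx\diam f(B_Q).$$

\begin{lemma}\label{lemPoles}
If $\delta$ is small enough, there is $C_0=C_0(\delta)$ such that for every large $N$ there is $\varepsilon_N>0$ with the following property. If $\beta(x_Q,\ell(Q))\leq\varepsilon_N$, then:
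\begin{enumerate}[(a)]
\item At most $C_0$ children of $Q$ are not flat.
\item If $Q$ is flat, then so are all its children.
\item If a child $Q'$ is not flat, then $\Delta(Q')\geq2\Delta(Q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $N$, and suppose that the conclusion fails for $K$-quasiconformal maps $f_i$ and cubes $Q_i$ whose numbers $\beta$ tend to zero. Rescale so that every $Q_i$ is the unit cube $Q$. Consider the ball of $Q_i$, the balls of its children, and chains as in (U2) joining the first to the others. The number, radii and positions of all these balls are controlled in terms of $N$. Passing to a subsequence, we may assume that the balls converge. We may also assume that neither the set of children nor the flatness of each cube depends on $i$.

Let $V$ be the union of the fourfold dilates of the limit balls. It is connected, and $f_i$ is defined on $V$ for large $i$. By \eqref{eqConstant}, along a further subsequence $G_{f_i}$ converges in $L^\rho(V)$ to a constant $G_0$. By Lemma \ref{lemCompact}, after normalization $f_i$ converges in $W^{1,d}_{\rm loc}(V)$ to $F=\psi\circ G_0^{1/2}$ with $\psi$ M\"obius. In particular, $\phi_{f_i}$ and $\Delta$ converge to the corresponding quantities for $F$ on the limit balls.

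If $F$ is affine, then all the cubes are flat and (a)--(c) hold. Otherwise $F$ has a pole $z\notin V$, and
$$|DF(y)G_0^{-1/2}|=c\,|G_0^{1/2}(y-z)|^{-2},\qquad|D^2F(y)|\lesssim|DF(y)|/|y-z|.$$
Consequently, if $|y-z|\geq4r$, then
$$\norm{DF}_{\rho,B(y,r)}\approx c\,|y-z|^{-2},\qquad\phi_F(B(y,r))\approx\frac r{|y-z|},$$
with constants independent of $N$ and $\delta$.

Let $y_Q$ and $y_{Q'}$ be the centers of the limit balls. If $Q'$ is not flat, then $|y_{Q'}-z|\lesssim2^{-N}/\delta$. This gives (a) with $C_0\approx\delta^{-d}$. If $Q$ is flat, then $|y_Q-z|\gtrsim1/\delta$. Since $|y_Q-y_{Q'}|\lesssim1$, the two inequalities are incompatible for $\delta$ small and $N$ large, which gives (b). Finally, $|y_Q-z|\gtrsim1$ in any case, so for a child that is not flat,
$$\lim_i\frac{\Delta(Q')}{\Delta(Q)}\approx2^{-N}\frac{|y_Q-z|^2}{|y_{Q'}-z|^2}\gtrsim2^N\delta^2 .$$
This gives (c) for $N$ large. So the conclusion holds for large $i$, a contradiction.
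\end{proof}

We now fix $\delta$ so that Proposition \ref{propoDescent} and Lemma \ref{lemPoles} hold. Then we fix $N$ as in Lemma \ref{lemPoles}, requiring also that $C_02^{-N(d-sp)}\leq\frac12$ if $sp<d$. Let $\mathcal N$ be the family of cubes in $\mathcal D$ which are not flat and whose side-length is a power of $2^{-N}$.

\begin{lemma}\label{lemPacking}
The sum $\sum_{Q\in\mathcal N}\ell(Q)^{d-sp}$ is finite. If $sp<d$, it is $\lesssim\norm{G_f}^p_{F^s_{p,q}(\Omega)}$.
\end{lemma}

\begin{proof}
Call $Q\in\mathcal D$ \emph{bad} if $\beta(x_Q,\ell(Q))>\varepsilon_N$. In that case $\beta(y,\ell(Q))\gtrsim1$ for all $y\in B_Q$. The balls $B_Q$ of each generation have bounded overlap. Summing a geometric series, we get
$$\sum_{Q\ {\rm bad}}\ell(Q)^{-sp}\chi_{B_Q}(y)\lesssim\sup_t\big(t^{-s}\beta(y,t)\big)^p.$$
Integrating and using \eqref{eqBeta},
\begin{equation}\label{eqBad}
\sum_{Q\ {\rm bad}}\ell(Q)^{d-sp}\lesssim\norm{G_f}^p_{F^s_{p,q}(\Omega)}.
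\end{equation}

Let $sp<d$. Among the cubes of side-length $2^{-jN}$, let $n_j$ be the number of those in $\mathcal N$ and $b_j$ the number of bad ones. By Lemma \ref{lemPoles}(a) and (b),
$$n_{j+1}\leq C_0n_j+2^{Nd}b_j,\qquad n_0\lesssim1.$$
Multiply by $2^{-(j+1)N(d-sp)}$ and sum over $j\leq J$. The terms with $n_j$ on the right can be absorbed by the choice of $N$. Letting $J\to\infty$, the estimate follows from \eqref{eqBad}.

Let $sp\geq d$. By \eqref{eqBad} there are only finitely many bad cubes, so none has side-length at most $2^{-j_0N}$ for some $j_0$. Let $Q\in\mathcal N$ have side-length $2^{-jN}$ with $j>j_0$. By Lemma \ref{lemPoles}(b), its ancestors of side-length $2^{-iN}$, $j_0\leq i<j$, are not flat either. By Lemma \ref{lemPoles}(c), $\Delta(Q)\geq2^{j-j_0}\Delta_0$, where $\Delta_0>0$ is the least value of $\Delta$ on the cubes of side-length $2^{-j_0N}$. Since $f$ is bounded, so is $j$, and $\mathcal N$ is finite.
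\end{proof}

\begin{proof}[Proof of Theorem \ref{theoApprox}]
For $x\in\Omega$ and dyadic $t\leq1$ define
$$\beta^*(x,t):=\sup\Big\{\Big(\frac t{\ell(Q)}\Big)^\lambda:\ x\in Q\in\mathcal N,\ \ell(Q)\geq t\Big\},\qquad\gamma:=\min\{1,\beta+\beta^*\},$$
where the supremum of the empty set is zero. Since $\lambda>s$, summing geometric series gives
$$\Big(\sum_t\big(t^{-s}\beta^*(x,t)\big)^q\Big)^{p/q}\lesssim\sup_{x\in Q\in\mathcal N}\ell(Q)^{-sp}\leq\sum_{Q\in\mathcal N}\ell(Q)^{-sp}\chi_Q(x).$$
The bounds for $\norm{\gamma}_{s,p,q}$ now follow from \eqref{eqBeta} and Lemma \ref{lemPacking}.

Let $B(x,t)$ be interior and let $\gamma=\gamma(x,t)$. If $\gamma\geq2^{-N\lambda}\delta^2$, we take $\Pi$ to be the identity, since $\int_\B|Dg|^d\lesssim1$ by \eqref{eqSize}. Otherwise, let $T$ be the largest power of $2^{-N}$ such that $(t/T)^\lambda\geq\gamma/\delta^2$. Since $\gamma\geq t^\lambda$, we have $T<1$. By maximality,
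$$\gamma/\delta^2\leq(t/T)^\lambda\leq2^{N\lambda}\gamma/\delta^2<1.$$
The dyadic cube of side-length $T$ containing $x$ is flat, because otherwise $\gamma\geq\beta^*(x,t)\geq(t/T)^\lambda>\gamma$. Moreover, $\beta(x,t)\leq\gamma\leq\delta^2(t/T)^\lambda$. Hence Proposition \ref{propoDescent} applies, and the theorem follows because $(t/T)^\lambda\approx\gamma$.
\end{proof}

\end{document}
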